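\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Permutations of order dividing $m$]{On the maximal frequency of permutations of order dividing a given integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P(n,m)$ be the proportion of elements of $S_n$ of order dividing $m$. We prove that, uniformly in $n$,
\[
P(n,m)\le\Big(\frac1e+o(1)\Big)\frac{(\log m)^{e^\gamma}\log\log\log\log m}{n\log\log m}\qquad(m\to\infty),
\]
where $\gamma$ is Euler's constant, and that the constant $1/e$ is best possible. We also estimate the maximum of $P(n,m)$ over $m\le x$ for a given $n$. We find it asymptotically when $x$ is either moderate or very large in terms of $n$. For almost all $n$, its behaviour changes when $\log\log x$ has order $\sqrt{\log n\log\log n}$.
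\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the proportion $P(n,m)$ of permutations $g\in S_n$ with $g^m=1$, with no restriction on the size of $m$. Upper bounds for this proportion are needed in the analysis of recognition algorithms for symmetric and alternating groups \cite{BLNPS}. For that purpose Niemeyer and Praeger \cite{NP06} proved that
\begin{equation}\label{eq:NP}
P(n,m)\le\frac1n+\frac{c(m)m}{n^2}\qquad(m\ge n-1),
\end{equation}
with an explicit $c(m)$ between $2$ and $3.345$. Precise asymptotic results were given by Warlimont \cite{War} for $m=n$, and in \cite{NP07} for $m=O(n)$. The bound \eqref{eq:NP} grows linearly with $m$ and is trivial for $m\ge n^2/2$. Our aim is to find the true dependence on $m$.

The closest later work concerns permutations of order exactly $m$; see Acan et al.\ \cite{ABEST} and Beker \cite{Bek25,Bek26}. The argument in \cite[Section 3]{Bek25} yields $P(n,m)\le(1+o(1))/n$ for $m\le n^{4/3}$. Also, summing \cite[Corollary 2.4]{Bek25}, a case of \cite[Theorem 1.5]{Ford}, over the number of cycles gives $nP(n,m)\le\exp(\sum_{d\mid m}1/d)$, which is $O((\log m)^{e^\gamma})$. We shall see that the exponent $e^\gamma=1.781\ldots$ is optimal, although this bound does not have the correct order.

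\subsection{Statement of results}
We write $\log_k$ for the $k$-fold iterated logarithm. Dickman's function $\rho$ is continuous on $[0,\infty)$, equals $1$ on $[0,1]$, and satisfies $t\rho'(t)=-\rho(t-1)$ for $t>1$.

\begin{definition}
Put
\[
M(n,x)=\max_{m\le x}P(n,m),\quad R(u)=\int_0^u\rho(t)\,dt,\quad Z(n)=\sqrt{\log n\log_2n}.
\]
\end{definition}

The first theorem gives the best possible bound on $nP(n,m)$ in terms of the size of $m$ alone.

\begin{theorem}\label{thm:max}
As $m\to\infty$, uniformly in $n\ge1$,
\[
P(n,m)\le\Big(\frac1e+o(1)\Big)\frac{(\log m)^{e^\gamma}\log_4m}{n\log_2m}.
\]
The bound is attained asymptotically: as $x\to\infty$,
\[
\max_{n\ge1}\,nM(n,x)\sim\frac{(\log x)^{e^\gamma}\log_4x}{e\log_2x}.
\]
\end{theorem}

It is deduced from an estimate for each individual $n$.

\begin{theorem}\label{thm:large}
Let $y=\log x$, $n\ge y$ and $u=\log n/\log y$. The following hold uniformly in $n$ as $x\to\infty$.
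\begin{enumerate}
\item[(a)] We have
\[
M(n,x)=\Big(\frac{1+o(1)}{\Gamma(\rho(u))}+O\Big(\frac1{\log y}\Big)\Big)\frac{y^{R(u)}}n.
\]
In particular $M(n,x)\sim y^{R(u)}/(n\Gamma(\rho(u)))$ for $u\le\log_2y/\log_3y$.
\item[(b)] If $n\le x$ and $x$ is large, then $nM(n,x)\ge y^{R(u)}(\log y)^{-200u}$. Hence $nM(n,x)=y^{R(u)+o(1)}$ whenever $\log y/Z(n)\to\infty$.
\end{enumerate}
\end{theorem}

For smaller $x$ a different law holds.

\begin{theorem}\label{thm:small}
Let $x\ge n$ and $\kappa=\log x/\log n$.
\begin{enumerate}
\item[(a)] If $n\to\infty$ and $\log x=o((\log n)^2/\log_2n)$, then
\[
\lfloor\kappa\rfloor\le nM(n,x)\le\Big\lfloor\kappa+O\Big(\frac{\kappa^2\log_2n}{\log n}\Big)\Big\rfloor+o(1).
\]
\item[(b)] Suppose that $N\to\infty$, $\log x/\log N\to\infty$ and $\log_2x\le Z(N)/2$. Then $nM(n,x)\sim\kappa$ for all but $o(N)$ integers $n\in(N,2N]$.
\end{enumerate}
\end{theorem}

Table~1 collects the main consequences. By Theorem~\ref{thm:large}(b), if $\log_2x=20Z(n)$ then $nM(n,x)>(\log x)^{5/4}$ for every large $n$. So the range of $\log_2x$ in Theorem~\ref{thm:small}(b) is optimal up to a constant factor.

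\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Range of $y=\log x$ & $nM(n,x)$ & Valid for\\ \hline
$y=\kappa\log n$, $\kappa\ge1$ fixed & $\lfloor\kappa\rfloor+o(1)$ & all $n$\\
$\kappa\to\infty$, $y=o((\log n)^2/\log_2n)$ & $\sim\kappa$ & all $n$\\
$\kappa\to\infty$, $\log y\le Z(n)/2$ & $\sim\kappa$ & almost all $n$\\
$\log y/Z(n)\to\infty$, $y=n^{o(1)}$ & $y^{e^\gamma+o(1)}$ & all $n$\\
$y=n^{1/u}$, $1\le u\le\log_2y/\log_3y$ & $\sim y^{R(u)}/\Gamma(\rho(u))$ & all $n$\\ \hline
\end{tabular}

\medskip
{\bf Table 1\quad The size of $nM(n,x)$}
\end{center}

We do not determine the exponent when $\log y\asymp Z(n)$, and we cannot remove the exceptional set in Theorem~\ref{thm:small}(b); see Remark~\ref{rem:open}. The implied constants have not been computed, so \eqref{eq:NP} remains the bound to use for small $n$.

\subsection{Comments on the method}
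We start from the standard recursion $nP(n,m)=\sum_{d\mid m,\,d\le n}P(n-d,m)$. For Theorem~\ref{thm:small} we combine it with bounds for divisors in short intervals, as Beker does in \cite{Bek25,Bek26}. The lower bound there comes from cycles of length $n-k$ with $k$ small, which were also used in \cite{ABEST}.

For Theorem~\ref{thm:large}(a) we show that, if $m$ is close to extremal, then its divisors differ little from the integers with no prime factor above $y$. A Fourier argument then shows that $k\mapsto P(k,m)$ is nearly invariant under long shifts, and this allows us to average the recursion. The Gamma factor is familiar from Yakymiv's work \cite{Yak} on permutations with cycle lengths in a fixed set of positive density. Here the set varies with $n$, and its density tends to zero in the case that decides Theorem~\ref{thm:max}.

Section~\ref{sec:div} contains the number theory and Section~\ref{sec:prop} the averaging argument. The theorems are proved in Sections~\ref{sec:large} and~\ref{sec:small}.

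\section{On divisors and smooth numbers}\label{sec:div}

\begin{notation}\label{not}
{\rm Throughout, $y$ is large and $\ell=\log y$. An integer is \emph{$y$-smooth} if it has no prime factor exceeding $y$. Let $\Sm$ be the set of $y$-smooth positive integers, and $\Psi(t,y)=|\Sm\cap[1,t]|$. For a set $D$ of positive integers put $H_D(t)=\sum_{d\in D,\,d\le t}1/d$.

Call $m$ \emph{admissible} (for $y$) if $\log m\le2y$ and $m$ has at most $\pi(y)$ distinct prime factors. An example is $m_y=\operatorname{lcm}(1,\dots,\lfloor y\rfloor)$.

As usual $\Lambda$ is von Mangoldt's function, $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer.}
\end{notation}

We quote the following from \cite[Chapter III.5]{Ten}. The function $\rho$ is positive and non-increasing, $R(\infty)=e^\gamma$, and as $t\to\infty$,
\begin{equation}\label{eq:rho}
\log\frac1{\rho(t)}=t\big(\log(t\log t)-1+o(1)\big),\qquad-\rho'(t)\sim\rho(t)\log t.
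\end{equation}
With $v=\log t/\ell$ we have
\begin{equation}\label{eq:psi0}
\Psi(t,y)=t\rho(v)+O(t/\ell)\qquad(t\ge\sqrt y),
\end{equation}
and, by Hildebrand \cite{Hil}, uniformly as $t\to\infty$,
\begin{equation}\label{eq:psi}
\Psi(t,y)\sim t\rho(v)\qquad(\ell\ge(\log t)^{1/3}).
\end{equation}
Set $\rho=0$ on $(-\infty,0)$. A weak form of Saias's theorem \cite{Sai} states that, for non-integral $t\in[1,y^\ell]$,
\begin{equation}\label{eq:saias}
\Psi(t,y)=t\int_{0^-}^\infty\rho(v-w)\,d\big(\lfloor y^w\rfloor y^{-w}\big)+O(t\ell^{-3}).
\end{equation}
Finally, uniformly for $\sqrt y\le t\le y^{\log\ell}$ and $\min(ty^{-5/12},t^{1/2}y^3)\le h\le t$,
\begin{equation}\label{eq:short}
\Psi(t+h,y)-\Psi(t,y)\sim h\rho(v).
\end{equation}
For $t\ge y$, the two ranges of $h$ are covered by Hildebrand \cite{Hil} and by Friedlander and Granville \cite{FG} respectively. For $t<y$, the integers in $(t,t+h]$ which are not smooth are prime, and there are $o(h)$ of them by the Brun--Titchmarsh inequality.

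\begin{lemma}\label{lem:H}
Uniformly for $1/2\le v\le\infty$,
\[
H_\Sm(y^v)=\ell R(v)+\gamma\rho(v)+o(1).
\]
\end{lemma}

\begin{proof}
Let $t=y^v$, and suppose first that $v\le\ell$. Integrating \eqref{eq:saias} gives
\[
\int_1^t\frac{\Psi(s,y)}{s^2}\,ds=\int_1^t\rho\Big(v-\frac{\log s}\ell\Big)\frac{s-\{s\}}{s^2}\,ds+O(1/\ell).
\]
Since $|\rho'|\le1$ on $(0,\infty)\setminus\{1\}$ and $\int_1^\infty\{s\}s^{-2}ds=1-\gamma$, this equals $\ell R(v)-(1-\gamma)\rho(v)+o(1)$. By partial summation, we obtain $H_\Sm(t)$ on adding $\Psi(t,y)/t=\rho(v)+o(1)$.

If $v>\ell$, then $H_\Sm(t)$ lies between $H_\Sm(y^\ell)$ and $\prod_{p\le y}(1-1/p)^{-1}$. Both are $e^\gamma\ell+o(1)$, the latter by the prime number theorem, and so is $\ell R(v)+\gamma\rho(v)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $D$ be the set of divisors of an admissible $m$, and let $I\subseteq(0,n]$ be an interval of length $h$.
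\begin{enumerate}
\item[(a)] There is an injection $\phi\colon D\to\Sm$ with $\phi(d)\le d$. In particular $H_D(t)\le H_\Sm(t)$ for all $t$.
\item[(b)] $H_{D\setminus\Sm}(\infty)\ll1$ and $|(D\setminus\Sm)\cap I|\ll(h+y)/\ell$.
\item[(c)] If $m=m_y$, then $D\subseteq\Sm$, $H_{\Sm\setminus D}(\infty)=o(1)$ and $|(\Sm\setminus D)\cap I|\ll hy^{-1/2}+\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the factorisation of $d$, replace the $i$th smallest prime factor of $m$ by the $i$th prime.

(b) At most $2y/\ell$ primes $p>y$ divide $m$, and their reciprocals sum to at most $2/\ell$. Every element of $D\setminus\Sm$ is such a prime times an element of $D$. Now use $H_D(\infty)\ll\ell$, and the fact that $I$ contains at most $h/p+1$ multiples of $p$.

(c) For $p\le y$ let $q_p$ be the least power of $p$ exceeding $y$. Every element of $\Sm\setminus D$ is some $q_p$ times an element of $\Sm$. As $q_p\ge\max(y,p^2)$, we have $\sum_p1/q_p\ll y^{-1/2}$, and at most $\sqrt n$ of the $q_p$ have a multiple in $I$. Conclude as in (b).
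\end{proof}

Define $U=U(y)$ by $\rho(U)=(\log\ell)^3/\ell$. Then \eqref{eq:rho} gives
\begin{equation}\label{eq:U}
U\sim\frac{\log\ell}{\log_2\ell},\quad\log\ell=U\big(\log(U\log U)-1+o(1)\big),\quad\rho(1.6U)\le\frac1\ell.
\end{equation}
The next lemma treats intervals which are too short for \eqref{eq:short}. It uses the identity $\log d=\sum_{q\mid d}\Lambda(q)$ in the manner of \cite{Hil}.

\begin{lemma}\label{lem:sparse}
Let $m$ be admissible, $h\ge y^{U-1}$ and $a\ge hy^{0.55U}$. Then $m$ has at most $h/\ell$ divisors in $(a,a+h]$.
\end{lemma}

\begin{proof}
Put $\xi=\log(\frac12U\log U)$ and $\beta=\xi/\ell$. For real $b>0$ let $G(b)$ be the largest number of divisors of $m$ in an interval $(a,a+b]$ with $a\ge by^{0.55U}$. We claim that
\[
G(b)\le2e^\xi\max(b,1)^{1-\beta}.
\]
For $b\le y$ this follows from $G(b)\le b+1$ and $y^\beta=e^\xi$. Let $b>y$, and assume the claim for all arguments up to $b/2$. A divisor $d$ in such an interval has $\log d\ge0.55U\ell$. If $q\mid d$, then $d/q$ is a divisor of $m$ in $(a/q,a/q+b/q]$. Hence
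\[
0.55U\ell\,G(b)\le\sum_{q\mid m}\Lambda(q)G(b/q)\le2e^\xi b^{1-\beta}\Big(\sum_{q\le y}\frac{\Lambda(q)}{q^{1-\beta}}+\frac{\log m}{y^{1-\beta}}\Big),
\]
where for $q>y$ we used $\max(b/q,1)\le b/y$. By Mertens' estimate and partial summation, the last bracket is at most $e^\xi(\ell/\xi+O(1))=(\frac12+o(1))U\ell$. This proves the claim.

Thus $G(h)/h\le2e^{-\xi(U-2)}$, and $\xi(U-2)=U(\log(U\log U)-\log2+o(1))$. Since $\log2<1$, the lemma follows from \eqref{eq:U}.
\end{proof}

Next we adapt the method of Balog and S\'ark\"ozy \cite{BS} for sums of three smooth numbers.

\begin{lemma}\label{lem:three}
Let $n=y^u$ with $10\le u\le\ell/(100\log\ell)$, and let $m=m_{y/2}\,m_{\sqrt y}$. Every integer $t\in[n/2,n]$ has at least $t^2\ell^{-21u}$ ordered representations as a sum of three divisors of $m$.
\end{lemma}

\begin{proof}
Put $s=\lceil2u\rceil$, $X=t/\sqrt y$ and $Q=X^{1/s}$, so that $y^{2/5}\le Q\le y^{1/2}$. Let $B$ be the set of products of $s$ distinct primes from $(Q/2,Q]$, and let $\lambda=\sum_{b\in B}1/b$. There are at least $Q/(2\ell)$ such primes, so
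\[
1\ge\lambda\ge(2s\ell)^{-s}\ge\ell^{-6u}\ge y^{-0.06}.
\]
For $1\le d\le t$ let $f(d)$ be the number of $b\in B$ dividing $d$. For such a $b$ we have $d/b\le2^s\sqrt y\le y^{2/3}$. Therefore $f$ is supported on divisors of $m$. Also $d/b$ has at most one prime factor above $Q/2$, so $f(d)\le s+1$.

Let $F(\alpha)=\sum_{d\le t}f(d)e(d\alpha)$, $F_0(\alpha)=\lambda\sum_{d\le t}e(d\alpha)$ and $W=y^{1/4}$. Note that $XW=t/W$. We claim that
\begin{equation}\label{eq:F}
F(\alpha)-F_0(\alpha)\ll(t/W)\log t\qquad\text{for all }\alpha.
\end{equation}
Choose coprime $a,q$ with $1\le q\le t/W$ and $|\alpha-a/q|\le W/(qt)$. The partial sums of $f(d)-\lambda$ have modulus at most $|B|\le X$. So if $q=1$, partial summation gives $F-F_0\ll XW$.

If $q\ge2$, then $\|\alpha\|\ge1/(2q)$, whence $|F_0(\alpha)|\le q\le t/W$. Moreover
\[
|F(\alpha)|\le\sum_{b\in B}\min(t/b,\|b\alpha\|^{-1}).
\]
For $q\le W$ every $b\in B$ is coprime to $q$, so $\|b\alpha\|\ge1/(2q)$ and the sum is at most $2XW$. For $q>W$ we extend the sum to all $b\le X$ and use the standard bound $O((t/q+X+q)\log t)$, valid when $|\alpha-a/q|\le q^{-2}$ \cite[Lemma 2.2]{Vau}. This proves \eqref{eq:F}.

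Since $|F^3-F_0^3|\le2|F-F_0|(|F|^2+|F_0|^2)$, Parseval's identity gives
\[
\sum_{d_1+d_2+d_3=t}f(d_1)f(d_2)f(d_3)=\lambda^3\binom{t-1}2+O(s^2t^2y^{-1/4}\log t)\ge\frac{\lambda^3t^2}3.
\]
Dividing by $(s+1)^3\le\ell^3$ completes the proof.
\end{proof}

The last lemma is a form of the Johnson bound from coding theory; compare Lenstra \cite{Len}.

\begin{lemma}\label{lem:john}
Let $\log m\le y$, $K\ge1$, $a>0$ and $a^2>y\log K$. An interval of length $K$ in $[e^a,\infty)$ contains at most $ay/(a^2-y\log K)$ divisors of $m$.
\end{lemma}

\begin{proof}
Let the divisors be $d_1,\dots,d_r$, with $r\ge1$, and let $\nu(q)$ of them be divisible by $q$. Put $\Sigma=\sum_i\log d_i=\sum_{q\mid m}\Lambda(q)\nu(q)$. By the Cauchy--Schwarz inequality,
\[
\Sigma^2\le y\sum_{q\mid m}\Lambda(q)\nu(q)^2=y\sum_{i,j}\log\gcd(d_i,d_j)\le y(\Sigma+r^2\log K).
\]
As $\Sigma\ge ra$, we obtain $1\le y/(ra)+y\log K/a^2$.
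\end{proof}

\section{Estimating the proportions}\label{sec:prop}

\begin{notation}
{\rm For a set $D$ of positive integers, let $P_D(k)$ be the proportion of elements of $S_k$ with all cycle lengths in $D$. We take $P_D(0)=1$, and $P_D(k)=0$ for $k<0$. Put $A_D(n)=\sum_{k<n}P_D(k)$. Throughout this section $n=y^u\ge y$, and all estimates are uniform in $n$ and $m$.}
\end{notation}

If $D$ is the set of divisors of $m$, then $P_D(k)=P(k,m)$. The generating function $\sum_kP_D(k)z^k=\exp(\sum_{d\in D}z^d/d)$ gives
\begin{equation}\label{eq:rec}
kP_D(k)=\sum_{d\in D}P_D(k-d)\le A_D(k),\qquad\sum_{k\le t}P_D(k)\le e^{H_D(t)}.
\end{equation}
By Lemma~\ref{lem:H}, $e^{H_\Sm(n)}\asymp y^{R(u)}$.

\begin{lemma}\label{lem:A}
Let $D$ be the set of divisors of an admissible $m$.
\begin{enumerate}
\item[(a)] $A_D(n)\le A_\Sm(n)\sim y^{R(u)}/\Gamma(1+\rho(u))$. If $m=m_y$, then $A_D(n)\sim A_\Sm(n)$.
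\item[(b)] $\sum_{k>y^\ell}P_D(k)\ll\ell y^{e^\gamma-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quantity $A_D(n)$ is the sum of $\prod_d(d^{a_d}a_d!)^{-1}$ over all families $(a_d)_{d\in D}$ of non-negative integers with $\sum da_d<n$. Applying the injection $\phi$ gives $A_D(n)\le A_\Sm(n)$.

Let $Y_d$ be independent Poisson variables with means $1/d$. For a set $E$ put $T_E=\sum_{d\in E,\,d\le n}dY_d$, so that $A_E(n)=e^{H_E(n)}\Prob(T_E<n)$. If $m=m_y$, then $T_D\le T_\Sm$ and $H_D(n)=H_\Sm(n)+o(1)$. Hence $A_D(n)\ge(1+o(1))A_\Sm(n)$ in this case.

To evaluate $A_\Sm(n)$ uniformly, it suffices to consider sequences of pairs $(y,n)$ along which $y\to\infty$ and $\rho(u)\to\theta\in[0,1]$. By \eqref{eq:psi0}, $\Psi(\tau n,y)/n\to\theta\tau$ for each $\tau\in(0,1]$. So for $s>0$,
\[
\mathbb E\,e^{-sT_\Sm/n}=\exp\Big(-\sum_{d\in\Sm,\,d\le n}\frac{1-e^{-sd/n}}d\Big)\to\exp\Big(-\theta\int_0^1\frac{1-e^{-s\tau}}\tau\,d\tau\Big).
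\]
For $\theta=0$ the limit law is concentrated at $0$. For $\theta>0$ it is the generalised Dickman law, which has a density, equal to $e^{-\gamma\theta}\tau^{\theta-1}/\Gamma(\theta)$ on $(0,1]$ \cite[Section 4.2]{ABT}. In both cases $\Prob(T_\Sm<n)\to e^{-\gamma\theta}/\Gamma(1+\theta)$. Now apply Lemma~\ref{lem:H}.

(b) Let $K=y^\ell$ and $T=\sum_{d\in D}dY_d$. The sum in question equals $e^{H_D(\infty)}\Prob(T>K)$. The first factor is $O(y^{e^\gamma})$. The second is at most
\[
\mathbb E\min\Big(1,\frac TK\Big)\le\sum_{d\in D}\min\Big(\frac1d,\frac1K\Big)\le K^{-1/\ell}\prod_{p\le y}(1-p^{-1+1/\ell})^{-1}\ll\frac\ell y,
\]
by Lemma~\ref{lem:comp}(a) and Mertens' estimates.
\end{proof}

We now prove the near invariance under shifts. Put
\[
J=\exp(\ell/\log\ell),\qquad V=\min(n,y^U),\qquad h=\lfloor V/J^4\rfloor.
\]
Thus $J=y^{o(1)}$ exceeds every fixed power of $\ell$, and $\rho(U)\log J=(\log\ell)^2$.

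\begin{lemma}\label{lem:shift}
Let $D$ be the set of divisors of an admissible $m$, and suppose that $H_D(n)\ge H_\Sm(n)-\log\ell$. Then for $0\le j<h$,
\[
\sum_{k<n}|P_D(k)-P_D(k-j)|\ll y^{R(u)}/\ell.
\]
\end{lemma}

\begin{proof}
Let $K_0=V/J$. We first show that
\begin{equation}\label{eq:cos}
C(\alpha):=\sum_{d\in D,\,d\le K_0}\frac{1-\cos2\pi d\alpha}d\gg(\log\ell)^2\qquad\text{if }\|\alpha\|\ge J^3/V.
\end{equation}
The hypothesis and Lemma~\ref{lem:comp}(b) give $H_{\Sm\setminus D}(n)\le\log\ell+O(1)$. So it is enough to prove \eqref{eq:cos} with $\Sm$ in place of $D$. Let $t=1/\|\alpha\|$.

If $t\le\sqrt y$, then the integers in $(t,y^{3/4}]$ contribute at least $\ell/4-O(1)$, because the partial sums of $\cos2\pi d\alpha$ are $O(t)$. If $t>\sqrt y$, consider the intervals $((i+\frac14)t,(i+\frac34)t]$ for $1\le i\le J$. They lie below $K_0$, and the cosine is non-positive on them. By \eqref{eq:short} each contains $\gg t\rho(U)$ elements of $\Sm$. Together they contribute $\gg\rho(U)\log J$, and \eqref{eq:cos} follows.

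Now we split the sum over $k$. By Lemma~\ref{lem:H},
\[
H_\Sm(n)-H_\Sm(K_0)\ge H_\Sm(V)-H_\Sm(V/J)\ge(\log\ell)^2-O(1).
\]
So by \eqref{eq:rec} the terms with $k\le K_0$ contribute $O(y^{R(u)}/\ell)$. Terms with $k>2y^\ell$ occur only if $u>\ell$, in which case $y^{R(u)}\sim y^{e^\gamma}$. They are covered by Lemma~\ref{lem:A}(b).

The remaining terms lie in $O(\ell^2)$ blocks $(K,K']$, where $K\ge K_0$ and $K'=\min(2K,n)$. Fix a block and put $E=D\cap[1,K']$, so that $P_E(k)=P_D(k)$ for $k\le K'$. Let
\[
f(\alpha)=\sum_kP_E(k)e(k\alpha)=\exp\Big(\sum_{d\in E}\frac{e(d\alpha)}d\Big).
\]
Then $|f(\alpha)|\ll y^{R(u)}e^{-C(\alpha)}$. Also $|1-e(j\alpha)|\le2\pi/J$ when $\|\alpha\|<J^3/V$. With \eqref{eq:cos}, this gives $|(1-e(j\alpha))f(\alpha)|\ll y^{R(u)}\ell^{-3}$ for every $\alpha$. By \eqref{eq:rec}, $\sum_kkP_E(k)e(k\alpha)=f(\alpha)\sum_{d\in E}e(d\alpha)$. Parseval's identity therefore yields
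\[
\sum_k|kP_E(k)-(k-j)P_E(k-j)|^2\ll|E|\,y^{2R(u)}\ell^{-6}\ll Ky^{2R(u)}\ell^{-6}.
\]
Write
\[
P_E(k)-P_E(k-j)=\frac{kP_E(k)-(k-j)P_E(k-j)}k-\frac jkP_E(k-j).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:rec}, the block contributes $O(y^{R(u)}(\ell^{-3}+h/K))$. As $h/K\le J^{-3}$, summing over the blocks proves the lemma.
\end{proof}

\begin{proposition}\label{prop:main}
For every admissible $m$,
\[
nP(n,m)\le\Big(\frac{1+o(1)}{\Gamma(\rho(u))}+O\Big(\frac1\ell\Big)\Big)y^{R(u)}.
\]
For $m=m_y$ this holds with equality.
\end{proposition}

\begin{proof}
Let $D$ be the set of divisors of $m$. If $H_D(n)<H_\Sm(n)-\log\ell$, then \eqref{eq:rec} gives $nP(n,m)\ll y^{R(u)}/\ell$. By Lemma~\ref{lem:comp}(c) this case does not occur for $m_y$. So we may assume that Lemma~\ref{lem:shift} applies.

In the sum $nP(n,m)=\sum_{n-k\in D}P_D(k)$, replace $P_D(k)$ by the mean of $P_D(k-j)$ over $0\le j<h$. This gives
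\[
nP(n,m)=\sum_{k<n}P_D(k)\,\delta(n-k)+O\Big(\frac{y^{R(u)}}\ell\Big),\qquad\delta(t)=\frac{|D\cap(t-h,t]|}h.
\]
If $1\le n-k\le n/\ell$, then $P_D(k)\ll y^{R(u)}/n$ by \eqref{eq:rec}. These terms contribute $O(y^{R(u)}/\ell)$, both here and in $A_D(n)$. By Lemma~\ref{lem:A}(a), it remains to prove that
\begin{equation}\label{eq:delta}
\delta(t)\le(1+o(1))\rho(u)+O(1/\ell)\qquad(n/\ell<t\le n),
\end{equation}
with equality for $m_y$. In this range $t-h\ge n/(2\ell)\ge h$.

Suppose that $u>1.6U$. Then $h\ge y^{U-1}$ and $(t-h)/h\ge y^{0.55U}$, so $\delta(t)\le1/\ell$ by Lemma~\ref{lem:sparse}. Also $\rho(u)\le1/\ell$ by \eqref{eq:U}. Both assertions follow.

Suppose that $u\le1.6U$. If $u\le U$ then $h\ge ny^{-5/12}$, and otherwise $h\ge y^{U-1}\ge n^{1/2}y^3$. Thus \eqref{eq:short} applies. Since $\log(t-h)/\ell=u+O(\log\ell/\ell)$, it gives, with \eqref{eq:rho},
\[
|\Sm\cap(t-h,t]|\sim h\rho(u).
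\]
For $m=m_y$, equality in \eqref{eq:delta} follows from Lemma~\ref{lem:comp}(c), because $\sqrt n/h\le y^{-1/12}$. For general $m$, \eqref{eq:delta} follows from Lemma~\ref{lem:comp}(b) if $h\ge y$. If $h<y$, then $u=1+o(1)$, and \eqref{eq:delta} follows from $\delta(t)\le1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:max} and~\ref{thm:large}}\label{sec:large}

Regard $\ell R(u)$, where $u=\log n/\ell$, as a function of $\ell$ and $\log n$. Its partial derivatives are $R(u)-u\rho(u)$ and $\rho(u)$, and both lie in $[0,e^\gamma]$. So multiplying $y$ and $n$ by bounded factors changes $y^{R(u)}$ by a bounded factor, and likewise for factors $1+o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(a) Let $y_\pm=y(1\pm1/\ell)$. By the prime number theorem, $m_{y_-}\le x<\prod_{p\le y_+}p$. In particular every $m\le x$ is admissible for $y_+$. Replacing $y$ by $y_\pm$ multiplies $y^{R(u)}$ by $1+o(1)$. It changes $\rho(u)$, and hence $1/\Gamma(\rho(u))$, by $O(\ell^{-2})$, since $|u\rho'(u)|\le1$.

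Thus Proposition~\ref{prop:main} gives the lower bound when applied with $y_-$, and the upper bound for $n\ge y_+$ when applied with $y_+$. If $y\le n<y_+$, then $y^{R(u)}/\Gamma(\rho(u))\sim n$, and the upper bound follows from $M(n,x)\le1$.

At $u=\log\ell/\log_2\ell$, \eqref{eq:rho} gives $\log(1/\rho(u))\le\log\ell-(1+o(1))u$. So $\ell\rho(u)\to\infty$ for this and all smaller $u$. As $1/\Gamma(\rho(u))\asymp\rho(u)$, the last assertion of (a) follows.

(b) For $u<10$ the inequality follows from (a). For $u>\ell/(100\log\ell)$ we have $\ell^{200u}\ge y^2\ge y^{R(u)}$, and it follows from $M(n,x)\ge P(n,n)\ge1/n$.

Otherwise let $D$ be the set of divisors of $m=m_{y/2}\,m_{\sqrt y}$, and note that $m\le x$. Three applications of the recursion \eqref{eq:rec}, followed by Lemma~\ref{lem:three}, give
\[
nP(n,m)\ge\frac1{n^2}\sum_{d_1,d_2,d_3\in D}P_D(n-d_1-d_2-d_3)\ge\frac{\ell^{-21u}}4\sum_{k\le n/2}P_D(k).
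\]
The last sum is $\gg y^{R(u)}$, by Lemma~\ref{lem:A}(a) applied to $m_{y/2}$. This proves the inequality. The final assertion follows from it and (a), because $\ell^u\le y^{Z(n)^2/\ell^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $y=\log x$. Then $\ell=\log_2x$, and $\log U\sim\log_4x$ by \eqref{eq:U}. So the second assertion is that
\[
\max_n nM(n,x)\sim y^{e^\gamma}\frac{\log U}{e\ell}.
\]
We may ignore all quantities which are $O(y^{e^\gamma}/\ell)$. These include $nM(n,x)$ for $n<y$, and the $O$-term in Theorem~\ref{thm:large}(a). Put $\sigma=\ell\int_u^\infty\rho(t)\,dt$, so that $y^{R(u)}=y^{e^\gamma}e^{-\sigma}$. It remains to maximise $e^{-\sigma}/\Gamma(\rho(u))$.

If $u\ge2U$ then $\rho(u)\le1/\ell$, and if $u\le U/2$ then $\sigma\ge\ell\rho(U/2+1)=\ell^{1/2+o(1)}$. Both ranges are therefore negligible. By \eqref{eq:rho} and l'H\^opital's rule, $\int_u^\infty\rho(t)\,dt\sim\rho(u)/\log u$ as $u\to\infty$. So for $U/2\le u\le2U$,
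\[
\frac{e^{-\sigma}}{\Gamma(\rho(u))}\sim\rho(u)e^{-\sigma}\sim\frac{\log U}\ell\,\sigma e^{-\sigma}.
\]
The function $\sigma e^{-\sigma}$ has maximum $1/e$, at $\sigma=1$. Over this range $\sigma$ decreases from a large value to $o(1)$, and it changes by at most $1/n$ when $n$ increases by $1$. Hence $\sigma=1+o(1)$ for some integer $n$. This proves the second assertion, and the first follows on taking $x=m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Let $y=\log x$ and $m\le x$. We use the recursion in the form
\begin{equation}\label{eq:rec2}
nP(n,m)=\sum_{0\le k<n,\ (n-k)\mid m}P(k,m).
\end{equation}
Theorem~\ref{thm:large}(a), together with the trivial bound $P(k,m)\le1$, gives
\begin{equation}\label{eq:point}
P(k,m)\ll y^{R(v)-v}\le y^{e^\gamma}/k\qquad(k=y^v\ge1).
\end{equation}

For the lower bounds, let $r=\lfloor\kappa\rfloor$ and take $m=n(n-1)\cdots(n-r+1)\le x$. Since $r!$ divides $m$, each $k<r$ contributes $1$ to \eqref{eq:rec2}. Thus $nM(n,x)\ge\lfloor\kappa\rfloor$ for every $n$, in both parts of the theorem. We turn to the upper bounds.

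\begin{proof}[Proof of part {\rm(a)}]
Put $L=\log n$ and $K=y^3$. Then $\log K\asymp\log L$ and $y\log K=o(L^2)$. By Lemma~\ref{lem:john} with $a=\log(n-K)$, the number of terms in \eqref{eq:rec2} with $k\le K$ is at most $\kappa+O(\kappa^2\log L/L)$. This number is an integer, and each term is at most $1$.

By the same lemma with $a=L/2$, every interval of length $K$ in $[\sqrt n,\infty)$ contains $O(y/L)$ divisors of $m$. So by \eqref{eq:point} the other terms contribute
\[
\ll\frac yL\sum_{1\le i\le n}\frac{y^{e^\gamma}}{iK}+\sqrt n\,\frac{y^{e^\gamma}}n\ll y^{e^\gamma-2}+\frac{y^{e^\gamma}}{\sqrt n}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Put $L=\log N$, $Z=Z(N)$, $K=y\exp(L^{2/5})$ and $z=e^ZL^2$. As $\ell\le Z/2$, we have $z\ge\max(K,y^2L^2)$. For $v\ge1$,
\[
v-R(v)=\int_1^v(1-\rho(t))\,dt\gg\min(v-1,(v-1)^2).
\]
Hence \eqref{eq:point} gives $P(k,m)\le\exp(-L^{1/4})$ for $k>K$. Also, for each fixed $c\in(0,1]$, \eqref{eq:rho} and \eqref{eq:psi} give
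\begin{equation}\label{eq:rare}
\Psi(t,z)\le t\exp\big(-(c/2+o(1))Z\big)\qquad(N^c\le t\le2N).
\end{equation}

Fix $\varepsilon\in(0,1)$. For $n\in(N,2N]$ and $0\le k<n$ write $n-k=a_kb_k$, where $a_k$ is the largest $z$-smooth divisor of $n-k$. We divide the terms of \eqref{eq:rec2} into four classes.

(i) \emph{$k\le K$ and $a_k\le N^\varepsilon$.} The corresponding $b_k$ are pairwise coprime, since $z\ge K$. They divide $m$ and are at least $N^{1-\varepsilon}/2$. So these terms contribute at most $(1+o(1))y/((1-\varepsilon)L)$.

(ii) \emph{$k>K$ and $b_k>1$.} Here $k\equiv n\pmod p$ for one of the at most $y$ primes $p>z$ dividing $m$. For each $p$, bound the first such term by $\exp(-L^{1/4})$ and the later ones by \eqref{eq:point}. The total is
\[
\ll y\big(\exp(-L^{1/4})+y^{e^\gamma}L/z\big)=o(y/L).
\]

(iii) \emph{$k\le K$ and $a_k>N^\varepsilon$.} Let $E_1(n)$ be the number of all such $k$, whether or not $n-k$ divides $m$. By \eqref{eq:rare} and partial summation, the mean of $E_1(n)$ over $(N,2N]$ is
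\[
\ll K\sum_{\substack{N^\varepsilon<a\le2N\\ a\ z\text{-smooth}}}\frac1a\ll KL\exp\big(-(\varepsilon/2+o(1))Z\big)=o(y/L).
\]

(iv) \emph{$k>K$ and $b_k=1$.} These terms contribute $O(E_2(n))$, where $E_2(n)$ is the sum of $y^{e^\gamma}/k$ over all $1\le k<n$ for which $n-k$ is $z$-smooth. By \eqref{eq:rare} and $y\le e^{Z/2}$, the mean of $E_2(n)$ is
\[
\ll y^{e^\gamma}L\,\frac{\Psi(2N,z)}N\le y\exp\big((e^\gamma-2+o(1))Z/2\big)=o(y/L).
\]

Neither $E_1$ nor $E_2$ depends on $m$. By Markov's inequality, it follows that $nM(n,x)\le(1+o(1))\kappa/(1-\varepsilon)$ for all but $o(N)$ integers $n\in(N,2N]$. Letting $\varepsilon\to0$ sufficiently slowly completes the proof.
\end{proof}

\begin{remark}\label{rem:open}
{\rm Removing the exceptional set would have strong consequences for smooth numbers. Take $m=m_{y/2}$. Proposition~\ref{prop:main} gives $P(k,m)\gg y^{R(2)-2}=y^{1-2\log2}$ for $k\le y^2$. So by \eqref{eq:rec2}, a bound $nM(n,x)\ll y$ forces $m$ to have only $O(y^{2\log2})$ divisors in $[n-y^2,n]$. We know of no method which proves this for every $n$ when $y$ is a large fixed power of $\log n$.}
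\end{remark}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ABEST} H. Acan, C. Burnette, S. Eberhard, E. Schmutz and J. Thomas, \emph{Permutations with equal orders}, Combin. Probab. Comput. \textbf{30} (2021), 800--810.
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic combinatorial structures: a probabilistic approach}, European Math. Soc., 2003.
\bibitem{BS} A. Balog and A. S\'ark\"ozy, \emph{On sums of integers having small prime factors, I}, Studia Sci. Math. Hungar. \textbf{19} (1984), 35--47.
\bibitem{BLNPS} R. Beals, C. R. Leedham-Green, A. C. Niemeyer, C. E. Praeger and \'A. Seress, \emph{A black-box group algorithm for recognizing finite symmetric and alternating groups, I}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2097--2113.
\bibitem{Bek25} A. Beker, \emph{The most probable order of a random permutation}, arXiv:2510.11698.
\bibitem{Bek26} A. Beker, \emph{The R\'enyi entropy of the order of a random permutation}, arXiv:2605.15063.
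\bibitem{Ford} K. Ford, \emph{Cycle type of random permutations: a toolkit}, Discrete Anal. 2022, Paper No. 9.
\bibitem{FG} J. B. Friedlander and A. Granville, \emph{Smoothing `smooth' numbers}, Philos. Trans. Roy. Soc. London Ser. A \textbf{345} (1993), 339--347.
\bibitem{Hil} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.
\bibitem{Len} H. W. Lenstra, Jr., \emph{Divisors in residue classes}, Math. Comp. \textbf{42} (1984), 331--340.
\bibitem{NP06} A. C. Niemeyer and C. E. Praeger, \emph{On the frequency of permutations containing a long cycle}, J. Algebra \textbf{300} (2006), 289--304; arXiv:math/0603554.
\bibitem{NP07} A. C. Niemeyer and C. E. Praeger, \emph{On permutations of order dividing a given integer}, J. Algebraic Combin. \textbf{26} (2007), 125--142.
\bibitem{Sai} \'E. Saias, \emph{Sur le nombre des entiers sans grand facteur premier}, J. Number Theory \textbf{32} (1989), 78--99.
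\bibitem{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{War} R. Warlimont, \emph{\"Uber die Anzahl der L\"osungen von $x^n=1$ in der symmetrischen Gruppe $S_n$}, Arch. Math. (Basel) \textbf{30} (1978), 591--594.
\bibitem{Yak} A. L. Yakymiv, \emph{Probabilistic applications of Tauberian theorems}, VSP, 2005.
\end{thebibliography}}
\end{document}
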